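\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathcal U}
\newcommand{\hA}{\widehat A}

\title{Injective real algebraic cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the surjectivity of injective cellular automata with a real algebraic local rule. For one-sided automata, and for two-sided permutive ones, we prove that almost every configuration has a preimage. If the rule can be solved polynomially for its extreme variable, the automaton is a homeomorphism, and over the alphabet $\R^d$ its inverse is a polynomial automaton. The proof rests on the arc-symmetry of the limits of solutions when the boundary condition goes to infinity.
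\end{abstract}

\maketitle

\section{Introduction}

Let $A\subset\R^d$ be a nonempty real algebraic set and $\mu:A^{m+1}\to A$ a regular map. For $I=\N$ or $\Z$, the cellular automaton with local rule $\mu$ is the map
$$\tau:A^I\to A^I,\qquad \tau(x)_n=\mu(x_n,\dots,x_{n+m}).$$
An injective regular self-map of a real algebraic set is surjective \cite{BR,K2}. Ceccherini-Silberstein and Coornaert \cite{CC} asked whether the same holds for real algebraic cellular automata. Over $\C$ it does, by the work of Gromov \cite{G} and of \cite{CC}; see also \cite{CCP}. In that case the image is dense because it contains the periodic configurations, and it is closed by an argument on projective limits of constructible sets.

Over $\R$ the image need not be closed, unless $A$ is compact. The example of \cite{CC} is, up to a change of indices, $\tau(x)_n=x_n-x_{n+1}^2$, whose image is dense and misses the constant sequence $1$. Complexification does not help either. The rule $x_n+x_{n+1}/(2+2x_{n+1}^2)$ defines an injective automaton over $\R$, since its second term is a bounded contraction, but it is not injective on constant complex sequences.

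We call $\tau$ \emph{permutive} if $\mu(\cdot,p)$ is injective for all $p\in A^m$. For $I=\N$ every injective automaton is permutive, because $x_0$ only affects $\tau(x)_0$. For $I=\Z$ one may equally use the last variable, by reversing the indices. If $\tau$ is permutive, then $(x,p)\mapsto(\mu(x,p),p)$ is a homeomorphism of $A^{m+1}$ (theorem \ref{ax}). We call $\tau$ \emph{polynomially permutive} if the inverse of this homeomorphism is a polynomial map. This class contains all the rules $x_n+f(x_{n+1},\dots,x_{n+m})$ on $\R^d$ with $f$ polynomial, and in particular the example of \cite{CC}.

\begin{thm}\label{poly}
An injective, polynomially permutive automaton $\tau:A^I\to A^I$ is a homeomorphism for the product of the euclidean topologies. If $A=\R^d$, its inverse is a cellular automaton with a polynomial local rule.
\end{thm}

\begin{thm}\label{ae}
Let $\tau:A^I\to A^I$ be injective, and permutive if $I=\Z$. Let $\lambda$ be a Borel probability measure on $A$ that vanishes on nowhere dense semi-algebraic subsets. Then $\lambda^I$-almost every configuration lies in the image of $\tau$.
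\end{thm}

Theorem \ref{poly} answers the question of \cite{CC} for polynomially permutive rules, with arbitrary alphabet and memory. We do not settle the question in full. For other permutive rules we obtain surjectivity only up to a null set, and two-sided rules that are not permutive are not treated.

Both theorems follow from an a priori bound (theorem \ref{main}): if $\tau$ is injective, then a fixed number of generic equations $\tau(x)_n=y_n$ brings any boundary condition back from infinity. We recall in section \ref{prelim} the facts of real algebraic geometry that we need. In section \ref{bdry} we compactify the space of boundary conditions, and show that limits of solutions remain arc-symmetric in the sense of Kurdyka \cite{K1}. The bound is proved in section \ref{inj}, and the two theorems in section \ref{appl}.

\section{Semi-algebraic preliminaries}\label{prelim}

We refer to \cite{BCR} for the basic theory. A property holds \emph{generically} on a semi-algebraic set if it holds outside a nowhere dense semi-algebraic subset, for the euclidean topology. We often use two facts. The complement of a dense semi-algebraic subset is nowhere dense. A nowhere dense semi-algebraic subset of $X\times Y$ has nowhere dense fibres over generic points of $Y$.

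\subsection{Injective maps and pointwise limits}

\begin{thm}[\cite{K2,P}]\label{ax}
An injective regular self-map of a real algebraic set is a homeomorphism.
\end{thm}

\begin{thm}[\cite{MS,D}]\label{lim}
Let $f:P\times X\to Y$ be a semi-algebraic map, with $Y$ compact. There is a semi-algebraic family of maps $X\to Y$ that contains $x\mapsto\lim_{p\to\U}f(p,x)$ for every ultrafilter $\U$ on $P$.
\end{thm}

Within such a family, generic properties can be tested at finitely many points.

\begin{lemma}\label{test}
Let $(N_t)_{t\in T}$ be a semi-algebraic family of nowhere dense subsets of $X$, and let $O\subset X$ be open and nonempty. There is a tuple of points of $O$, of odd length, such that each $N_t$ contains less than half of its entries.
\end{lemma}

\begin{proof}
We may assume that $O$ is a semi-algebraic manifold of dimension $e$, and that $e>0$, since otherwise the $N_t$ miss $O$. Put $\nu=\dim T$. The $(\nu+1)$-tuples of $O$ contained in a single $N_t$ form a set of dimension at most $\nu+(\nu+1)(e-1)<(\nu+1)e$. So a generic $(2\nu+1)$-tuple is suitable.
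\end{proof}

\subsection{Continuation along arcs}

The points near which $A$ is a topological manifold form a dense open subset. It is semi-algebraic, being a union of open simplices of any semi-algebraic triangulation. We call its connected components the \emph{pieces} of $A$. Every homeomorphism of $A$ permutes them. A \emph{cell} of $A^j$ is a product of $j$ pieces.

\begin{lemma}\label{cont}
Let $\Omega$ be a dense open semi-algebraic subset of a cell $B$, and $h$ a locally constant function on $\Omega$. Assume that $h(\gamma(s))=h(\gamma(-s))$ for small $s\ne0$, whenever $\gamma$ is an analytic arc in $B$ with $\gamma(s)\in\Omega$ for small $s\neq0$. Then $h$ is constant.
\end{lemma}

\begin{proof}
Choose a semi-algebraic Whitney stratification of $B$ compatible with $\Omega$. The open strata lie in $\Omega$. At a point of a stratum of codimension one, an affine normal slice cuts $B$ along a germ of real algebraic curve, and $B$ is locally homeomorphic to the product of the stratum and of this germ. As $B$ is a topological manifold, the germ has exactly two half-branches, which are therefore the two halves of one analytic branch. Thus $h$ has the same value on both sides of the stratum. Finally, the strata of codimension at least two do not disconnect the manifold $B$.
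\end{proof}

\section{Boundary conditions at infinity}\label{bdry}

From now on $\tau$ is permutive. We may assume $m\geq1$. Grouping the coordinates in blocks of length $m$, we reduce to $m=1$. This preserves permutivity, polynomial permutivity and the assumption on $\lambda$.

\subsection{Definition}

For $y,p\in A$, denote by $y\cdot p$ the unique $x\in A$ such that $\mu(x,p)=y$. It is a continuous semi-algebraic function of $(y,p)$, and $y\mapsto y\cdot p$ is a homeomorphism of $A$ for each $p$. The equation $\tau(x)=y$ reads $x_n=y_n\cdot x_{n+1}$. We call the elements of $A$ \emph{letters} when they act in this way. For a \emph{word} $w=(w_1,\dots,w_j)\in A^j$, put
$$w\cdot p=w_1\cdot(w_2\cdots(w_j\cdot p)),$$
so that $uw\cdot p=u\cdot(w\cdot p)$.

Let $A^+=A\cup\{\infty\}$, viewed as a compact subset of the sphere $S^d\subset\R^{d+1}$ by stereographic projection. We embed $A$ in $\pi_0(A)\times\prod_wA^+$ by sending $p$ to its connected component and to the family $(w\cdot p)_w$, where $w$ runs over all words, including the empty one. Let $\hA$ be the closure of $A$. It is a compact Hausdorff space. We write $c(w)\in A^+$ for the coordinates of $c\in\hA$, and we call its coordinate in $\pi_0(A)$ its \emph{label}.

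By continuity, $A$ is the open subset $\{c(\emptyset)\neq\infty\}$ of $\hA$. The action of each letter extends continuously to $\hA$, with $(y\cdot c)(w)=c(wy)$, and it sends points with equal labels to points with equal labels. Note that $w\cdot c$ is in general not continuous with respect to $w$.

Every $c\in\hA$ is the limit of an ultrafilter on $A$. By theorem \ref{lim}, for each $j$, the maps $c:A^j\to A^+$ belong to a single semi-algebraic family.

\subsection{Arc-symmetry}

An \emph{odd arc} is a germ $\gamma$, defined for small real $s\neq0$ and with values in some $\R^n$, such that $\gamma(s^e)$ is meromorphic at $0$ for some odd positive integer $e$.

\begin{prop}\label{odd}
Let $c\in\hA$ and let $\gamma$ be an odd arc in $A^j$. Then $c\circ\gamma$ is an odd arc in $S^d$. In particular it has a two-sided limit at $0$, and it is either constant equal to $\infty$ or an odd arc in $A$.
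\end{prop}

The proof adapts the parity argument of \cite{BR}.

\begin{proof}
We may assume that $j\geq 1$ and that $\gamma$ is meromorphic. Its Zariski closure $W\subset A^j$ is irreducible, and $\gamma(s)$ avoids any given proper algebraic subset of $W$ for small $s\neq0$. Let $\U$ be an ultrafilter on $A$ converging to $c$, and let $V$ be the smallest algebraic set belonging to $\U$. It is irreducible. Let $\xi$ be a coordinate function on $S^d$.

The algebraic set of all $(x_1,\dots,x_j,p)\in A^j\times V$ such that
$$w=(\mu(x_1,x_2),\dots,\mu(x_j,p))\in W$$
maps bijectively onto $W\times V$, and $x_1=w\cdot p$. Take an irreducible component of maximal dimension. Its complexification is a finite covering over a nonempty Zariski open subset $O$ of $W\times V$. Each real fibre has at most one real point, and some fibre has one. So the degree is odd, and each real fibre over $O$ has exactly one real point.

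Consider the characteristic polynomial of $\xi(x_1)$ on the fibres. After shrinking $O$ and clearing denominators, we get a polynomial $P_p(w,T)$ in $(p,w,T)$ such that, for $(w,p)\in O$, the function
$$T\longmapsto \big(T-\xi(w\cdot p)\big)P_p(w,T)$$
is not identically zero and does not change sign on $\R$.

The $P_p$ lie in a finite-dimensional subspace of $\R[W][T]$, and they are nonzero for $\U$-almost all $p$. Put $P=\lim_\U P_p/\|P_p\|$. For $w$ outside a proper algebraic subset of $W$, we have $P(w,\cdot)\neq0$, and $(w,p)\in O$ for $\U$-almost all $p$. For such $w$, the function $(T-\xi(c(w)))P(w,T)$ does not change sign. Hence $\xi(c(w))$ is the unique real root of odd multiplicity of $P(w,\cdot)$.

Now factor $P(\gamma(s),T)$ over the field of real meromorphic germs. The product of the irreducible factors of odd multiplicity has simple roots, exactly one of them real, for small $s\neq0$. So one of these factors has odd degree $e$. By Puiseux's theorem, it has a root that is a real meromorphic function of $s^{1/e}$. This root is real for both signs of $s$, so it is equal to $\xi(c(\gamma(s)))$.
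\end{proof}

\begin{cor}\label{01}
Let $c,c'\in\hA$. On each cell of $A^j$, each of the conditions $c(w)=\infty$ and $c(w)=c'(w)$ either holds generically or fails generically.
\end{cor}

\begin{proof}
By proposition \ref{odd}, lemma \ref{cont} applies to the characteristic function of the condition, restricted to the open set where it is locally constant.
\end{proof}

\subsection{Tame points}

\begin{defi}
A point $c\in\hA$ is \emph{$j$-tame} if $c(w)\neq\infty$ for generic $w\in A^j$. In that case, $\Omega_j(c)$ denotes the largest open subset of $A^j$ on which $c$ is continuous with values in $A$.
\end{defi}

The complements of the sets $\Omega_j(c)$ are nowhere dense and belong to one semi-algebraic family. A $j$-tame point is $(j+1)$-tame, with $A\times\Omega_j(c)\subset\Omega_{j+1}(c)$. If $w\cdot c$ is $k$-tame for a dense set of $w\in A^j$, then $c$ is $(k+j)$-tame.

By lemma \ref{test}, we can fix in each cell of $A^j$ a tuple of \emph{test words} such that the alternatives of corollary \ref{01} are decided by the majority of these words, for all $c,c'$. In particular, two points that agree at all test words of length $j$ agree generically on $A^j$. Let $s_j(c)$ be the maximum, over the cells, of the median of the euclidean norms $|c(w)|$ at the test words. Then $s_j:\hA\to[0,\infty]$ is continuous, and
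$$s_j(c)<\infty\iff c\text{ is $j$-tame}.$$

\begin{defi}
A \emph{tame relation} is a reflexive and symmetric subset $E\subset A\times A$, stable under the diagonal action of letters, with the following property for some $k$: for every $(p,c)$ in the closure of $E$ in $A\times\hA$, the point $c$ is $k$-tame. We then say that $E$ is $k$-tame.
\end{defi}

\begin{lemma}\label{ops}
Tame relations are stable under finite unions, closure in $A\times A$, composition powers, and the operations
$$E\longmapsto E^{[j]}=\{(p,q):(w\cdot p,w\cdot q)\in E\text{ for all }w\in A^j\}.$$
\end{lemma}

\begin{proof}
Only the last property of the definition needs an argument, and only for the last two operations. Let $E$ be $k$-tame. If $(p,c)$ is in the closure of $E^{[j]}$, then $w\cdot c$ is $k$-tame for all $w\in A^j$, so $c$ is $(k+j)$-tame.

Let $(p,c)$ be in the closure of $E\circ E$. By compactness there is $c'\in\hA$ such that $(p,c')$ and $(c',c)$ are limits of pairs of $E$. Then $w\cdot c'\in A$ for generic $w\in A^k$, and for such $w$ the point $w\cdot c$ is $k$-tame. So $c$ is $2k$-tame. Higher powers follow by iteration.
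\end{proof}

\section{The injective case}\label{inj}

Here is the a priori bound.

\begin{thm}\label{main}
If $\tau:A^\N\to A^\N$ is injective, there is an integer $L$ such that every point of $\hA$ is $L$-tame.
\end{thm}

If this fails, there are pairs of solutions of arbitrarily long finite systems that are far apart at the origin. The difficulty is that these pairs may escape to infinity at the other sites. We discard the escaping pairs by a transfinite process, and show that something always remains.

\subsection{Derived sets of pairs}

Denote by $\Delta$ the diagonal of $A\times A$. A \emph{set of pairs} is a closed subset $H\subset A\times\hA$ containing $\Delta$, stable under letters, and such that $H\cap A^2$ is symmetric. Its \emph{derived set} is
$$H'=\overline{\{(y\cdot p,y\cdot q):\ y\in A,\ (p,q)\in H\cap A^2\}}\subset H,$$
where the closure is taken in $A\times\hA$. It is again a set of pairs. Put $H_0=A\times\hA$ and $H_{\alpha+1}=H_\alpha'$, and take intersections at limit ordinals. This decreasing sequence becomes stationary at a set $H_\infty$.

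\begin{lemma}\label{ML}
If $\tau:A^\N\to A^\N$ is injective, then $H_\infty=\Delta$.
\end{lemma}

\begin{proof}
Put $G=H_\infty\cap A^2$. Since $H_\infty'=H_\infty$, the maps
$$A^{n+1}\times G\to A^n\times G,\qquad (wy,p,q)\mapsto(w,y\cdot p,y\cdot q)$$
have dense images. These spaces are complete metric spaces, so by the Mittag-Leffler theorem \cite[II.3.5]{B} their projective limit has dense image in $G$. A point of the limit consists of a configuration and two preimages of it. Hence $G=\Delta$, and $H_\infty=H'_\infty=\Delta$.
\end{proof}

Fix a compact set $K\subset A$ whose interior meets every piece. A \emph{continuum} is a nonempty compact connected subset of $\hA$. Let $\mathcal C(H)$ be the set of all $(a,C)$, where $C$ is a continuum, $a\in C\cap K$ and $\{a\}\times C\subset H$. It is compact for the Vietoris topology on continua. We say that $H$ is \emph{wild} if, for every $j$, there is $(a,C)\in\mathcal C(H)$ such that $C$ meets the closed set $\{s_j=\infty\}$.

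\begin{prop}\label{succ}
If $H$ is wild, then so is $H'$.
\end{prop}

\begin{proof}[Proof of theorem \ref{main}]
Assume that no $L$ is suitable. Then $H_0$ is wild: take for $C$ the closure of a connected component of $A$. Wildness passes to limit ordinals by compactness of the sets $\mathcal C(H_\alpha)$, and to successors by proposition \ref{succ}. So $H_\infty$ is wild. But $\Delta$ is not, which contradicts lemma \ref{ML}.
\end{proof}

\subsection{Proof of proposition \ref{succ}}

We assume that $H'$ is not wild, and prove that $H$ is not wild. Call a triple $(a,C,j)$ \emph{admissible} if $j\geq1$, $C$ is a continuum of $j$-tame points, $a\in C\cap A$ and $\{a\}\times C\subset H$. Let $R$ be the smallest reflexive and symmetric relation on $A$ containing the pairs
$$(w\cdot a,\,w\cdot c),\qquad (a,C,j)\text{ admissible},\quad c\in C,\quad w\in\Omega_j(c).$$
It is stable under letters and contained in $H$.

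\begin{lemma}\label{Rtame}
The relation $R$ is tame.
\end{lemma}

\begin{proof}
Fix an admissible triple $(a,C,j)$, a cell $B$ of $A^j$ and $b\in K$. Let $q$ be one of the two maps
$$q(c,w)=\mu(b,w\cdot a)\cdot(w\cdot c),\qquad q(c,w)=\mu(b,w\cdot c)\cdot(w\cdot a),$$
defined when $c\in C$ and $w\cdot c\in A$. Let $D$ be the closure in $\hA$ of
$$\{q(c,w):c\in C,\ w\in B\cap\Omega_j(c)\}.$$
As $\mu(b,p)\cdot p=b$ for all $p$, we have $b\in D$ and $\{b\}\times D\subset H'$. The label is constant on $C$, so all points of $D$ have the label of $b$.

We claim that $D$ is connected. Write $D=D_0\sqcup D_1$ with $D_0,D_1$ closed, and fix $c\in C$. The index $i$ such that $q(c,w)\in D_i$ is locally constant on $B\cap\Omega_j(c)$. Let $\gamma$ be an analytic arc as in lemma \ref{cont}. By proposition \ref{odd}, $\gamma\cdot a$ and $\gamma\cdot c$ are odd arcs in $A$, hence so are $\mu(b,\gamma\cdot a)$ and $\mu(b,\gamma\cdot c)$. By the same proposition, each coordinate of $q(c,\gamma(s))$ has a two-sided limit at $0$. So $q(c,\gamma(s))$ converges in $\hA$, and the index is the same on both sides. By lemma \ref{cont}, it depends only on $c$. Denote it by $i(c)$.

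By lemma \ref{test}, choose a tuple in $B$ such that each $\Omega_j(c)$ contains a majority of its entries. Let $c_0\in C$. For the entries $w\in\Omega_j(c_0)$, the map $q(\cdot,w)$ is defined and continuous near $c_0$, so it avoids $D_{1-i(c_0)}$ near $c_0$. For any $c$, one of these entries also lies in $\Omega_j(c)$. Thus $i$ is locally constant on $C$, hence constant. This proves the claim, and so $(b,D)\in\mathcal C(H')$.

Since $H'$ is not wild, some function $s_l$ is finite on the union of the continua occurring in $\mathcal C(H')$. This union is compact, so $s_l$ is bounded on it by a constant $M$. Letting $b$, $B$ and the triple vary, and using the density of the union of the cells, we obtain
$$s_l(y\cdot p')\leq M\qquad\text{whenever }(p,p')\in R\text{ and }y\cdot p\in K.$$
Let $(p,c)$ be in the closure of $R$. Then $y\cdot c$ is $l$-tame as soon as $y\cdot p$ is interior to $K$. These letters $y$ form an open set that meets every piece. By corollary \ref{01}, the point $c$ is $(l+1)$-tame.
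\end{proof}

The next lemma is the main step. Its idea, that escape to infinity produces a quotient of smaller dimension, is akin to the construction of one-parameter subgroups by Peterzil and Steinhorn \cite{PS}.

\begin{lemma}\label{unif}
There is an integer $k$ such that, for every admissible triple $(a,C,j)$, all points of $C$ are $(k+1)$-tame.
\end{lemma}

\begin{proof}
Consider the semi-algebraic maps $\rho:A\to A$ whose graph is contained in a tame relation; the identity is one. For a piece $B$, let $r(B)$ be the minimum of $\dim\rho(B\setminus N)$, over all such $\rho$ and all nowhere dense semi-algebraic $N\subset A$. Gluing the maps obtained for the different pieces, we find $\rho$ and $N$ that realise all these minima. Let $E$ be a closed $k$-tame relation containing the graph of $\rho$.

Let $(a,C,j)$ be admissible, $c\in C$, and let $\U$ be an ultrafilter on $A$ converging to $c$. It contains the connected component of $a$. For $y\in A$, put
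$$c_y=\lim_{p\to\U}\rho(y\cdot p)\in\hA.$$
By theorem \ref{lim}, the point $c_y(u)$ is a semi-algebraic function of $(u,y)$, for words $u$ of a given length. The pair $(c_y,y\cdot c)$ is a limit of pairs of $E$.

It suffices to prove that each piece $B$ contains a nonempty open set on which $c_y\in A$. Indeed $y\cdot c$ is $k$-tame for these $y$, and then $c$ is $(k+1)$-tame by corollary \ref{01}.

Assume on the contrary that $c_y(\emptyset)=\infty$ for generic $y$ in a piece $B$. The piece $B'=B\cdot a$ is equal to $B\cdot p$ for all $p$ in the component of $a$. Put $n=j+k$. There is a dense open semi-algebraic set $B^\circ\subset B$ whose points $y$ satisfy $c_y(\emptyset)=\infty$ and the following three conditions.
\begin{enumerate}
\item For $\U$-almost all $p$, we have $y\cdot p\in B'\setminus N$. Indeed the set of $y$ for which this fails is semi-algebraic by theorem \ref{lim}. It has empty interior by lemma \ref{test}, because each of its finite subsets lies in one of the nowhere dense sets $\{y:y\cdot p\in N\}$.
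\item For generic $u\in A^n$, we have $uy\in\Omega_{n+1}(c)$.
\item The point $c_y$ is $n$-tame. Indeed $y\cdot c$ is $j$-tame for generic $y$, and $w\cdot c_y$ is $k$-tame whenever $wy\cdot c\in A$.
\end{enumerate}

Let $u_1,\dots,u_t$ be all the test words of length $n$, and define on $B^\circ$ the semi-algebraic map $\pi(y)=(c_y(u_1),\dots,c_y(u_t))$. By (1), the point $(\infty,\pi(y))$ lies in $\overline\Gamma\setminus\Gamma$, where
$$\Gamma=\{(z,u_1\cdot z,\dots,u_t\cdot z):z\in\rho(B'\setminus N)\}\subset(A^+)^{t+1}.$$
Therefore $\dim\pi(B^\circ)<\dim\Gamma=r(B')$.

Choose a semi-algebraic section $\sigma:\pi(B^\circ)\to B^\circ$ of $\pi$. Let $y\in B^\circ$ and $y'=\sigma\pi(y)$. The points $c_y$ and $c_{y'}$ agree at the test words, so they agree generically on $A^n$. By (2) and (3), for generic $u\in A^n$, the five points
$$uy\cdot a,\qquad uy\cdot c,\qquad u\cdot c_y=u\cdot c_{y'},\qquad uy'\cdot c,\qquad uy'\cdot a$$
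lie in $A$, and consecutive ones are related by $R$ or by $E$. Let $E_1$ be the closure of the fourth composition power of $R\cup E$. By continuity, $(uy\cdot a,uy'\cdot a)\in E_1$ for all $u\in A^n$. This means that $(y\cdot a,y'\cdot a)$ belongs to $E_1^{[n]}$, which is tame by lemmas \ref{ops} and \ref{Rtame}.

Define $\rho'(y\cdot a)=\sigma\pi(y)\cdot a$ for $y\in B^\circ$, and let $\rho'$ be the identity elsewhere. Its graph is contained in $E_1^{[n]}$. The set $B^\circ\cdot a$ is open and dense in $B'$, and its image under $\rho'$ has dimension less than $r(B')$. This contradicts the definition of $r(B')$.
\end{proof}

We conclude by a first exit argument, as in Wa\.zewski's method \cite{W}. Choose $l$ such that $R$ is $l$-tame, and put $n=k+1+l$. If $H$ were wild, there would be $(a,C)\in\mathcal C(H)$ such that $s_n$ takes the value $\infty$ on $C$.

For each integer $i>s_n(a)$, let $C_i$ be the connected component of $a$ in $C\cap\{s_n\leq i\}$. A component of a proper closed subset of a continuum meets the boundary of that subset, so there is $c_i\in C_i$ with $s_n(c_i)=i$. The triple $(a,C_i,n)$ is admissible, hence so is $(a,C_i,k+1)$ by lemma \ref{unif}.

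Let $c$ be a cluster point of the sequence $(c_i)$, so that $s_n(c)=\infty$. By Baire's theorem, $\bigcap_i\Omega_{k+1}(c_i)$ is dense in $A^{k+1}$. For $w$ in this set, the pair $(w\cdot a,w\cdot c)$ lies in the closure of $R$, so $w\cdot c$ is $l$-tame. Hence $c$ is $n$-tame, a contradiction. This proves proposition \ref{succ}.\qed

\section{Application to surjectivity}\label{appl}

We keep the reduction to $m=1$. For $y\in A^\Z$, a solution of $\tau(x)=y$ on $\N$ extends uniquely to $\Z$, by the formula $x_n=y_n\cdot x_{n+1}$. So the two-sided automaton is injective if and only if the one-sided one is, and $y$ has a preimage if and only if its restriction to $\N$ has one. In both cases we let $L$ be given by theorem \ref{main}.

Fix $p_0\in A$. For $y\in A^\N$ and $0\leq n\leq N$, put
$$x^{(N)}_n=(y_n,\dots,y_{N-1})\cdot p_0.$$
Suppose that each coordinate $x_n^{(N)}$ remains bounded along one infinite set of integers $N$. Then a subsequence converges coordinatewise, and its limit is a preimage of $y$.

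\subsection{Polynomially permutive rules}

\begin{proof}[Proof of theorem \ref{poly}]
The maps $f_p:A^L\to\R^d$, $w\mapsto w\cdot p$, are polynomial of bounded degree, so they lie in a finite-dimensional space. We claim that they form a bounded subset of it. Otherwise there are $p_i$ such that $\|f_{p_i}\|\to\infty$ and $f_{p_i}/\|f_{p_i}\|\to f\neq0$. A cluster point $c\in\hA$ of the sequence $(p_i)$ then satisfies $c(w)=\infty$ on the nonempty open set $\{f\neq0\}$, so it is not $L$-tame.

Thus there is a continuous function $\varphi$ on $A^L$ such that $|w\cdot p|\leq\varphi(w)$ for all $p\in A$. This bounds $x_n^{(N)}$ for $N\geq n+L$, so $\tau$ is surjective. It also gives
$$|x_n|\leq\varphi(\tau(x)_n,\dots,\tau(x)_{n+L-1})$$
for all $x\in A^I$. So $\tau$ is proper, and it is a homeomorphism.

If $A=\R^d$, then for each $w\in A^L$ the map $p\mapsto w\cdot p$ is a bounded polynomial map on $\R^d$, hence constant. Therefore
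\[\tau^{-1}(y)_n=(y_n,\dots,y_{n+L-1})\cdot p_0.\qedhere\]
\end{proof}

\subsection{Arbitrary permutive rules}

\begin{proof}[Proof of theorem \ref{ae}]
By Fubini's theorem, $\lambda^L$ vanishes on nowhere dense semi-algebraic sets. We first show that
\begin{equation}\label{tight}
\lim_{M\to\infty}\ \sup_{p\in A}\ \lambda^L\{w:|w\cdot p|\geq M\}=0.
\end{equation}
If not, there are $\varepsilon>0$ and points $p_i$ such that the sets $Z_i=\{w:|w\cdot p_i|\geq i\}$ have measure at least $\varepsilon$. Let $c$ be the limit of $(p_i)$ along a nonprincipal ultrafilter. The set $Z=\{w\in A^L:c(w)=\infty\}$ is null, by theorem \ref{main}.

The sets $Z_i\setminus Z$ belong to one semi-algebraic family, so they form a class of finite Vapnik--Chervonenkis dimension. The uniform law of large numbers for such classes \cite{VC} gives a finite set meeting all of them. One of its points lies in $Z_i\setminus Z$ for a set of indices $i$ in the ultrafilter. This point then lies in $Z$, which is absurd.

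Let $\delta>0$. By \eqref{tight}, choose $M_n$ such that $\lambda^L\{w:|w\cdot p|\geq M_n\}\leq2^{-n-1}\delta$ for all $p$. For $n\leq N-L$ we have
$$x_n^{(N)}=(y_n,\dots,y_{n+L-1})\cdot x^{(N)}_{n+L},$$
and the word is independent of the point on which it acts. So the event
$$\big\{y:\ |x_n^{(N)}|\leq M_n\text{ for all }0\leq n\leq N-L\big\}$$
has probability at least $1-\delta$, for each $N$. With probability at least $1-\delta$, infinitely many of these events occur, and then $y$ has a preimage. As $\delta$ is arbitrary, the theorem follows.
\end{proof}

\begin{rmk}
Theorem \ref{main} allows the limits $c:A^L\to A^+$ to have poles along nowhere dense sets. In the polynomial case there are none. We do not know whether, for a general regular rule, such poles can prevent a configuration from having a preimage.
\end{rmk}

\end{document}
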